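\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\newcommand{\inprod}[2]{\langle #1 , #2 \rangle}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}^{1,\infty}}

\begin{document}

\title[A Short Proof of a Characterisation of the Noncomm. Integral]{A Short Proof of the Lord--Sukochev Characterisation of the Noncommutative Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lord and Sukochev proved residue formulas for a class of Dixmier traces and deduced that the noncommutative integral associated to a positive compact operator is a generalised limit of the vector states of its eigenvectors. We obtain this characterisation in a few lines, for every Dixmier trace, from Ky Fan's inequality and the fact that a positive functional vanishing at the identity is zero. No zeta function and no error estimate is needed. Their residue formulas and measurability criteria then become statements about series of positive numbers, and we give short, complete proofs of these as well.
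\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be an infinite dimensional separable complex Hilbert space, and write $\mu_1(T) \geq \mu_2(T) \geq \ldots$ for the singular values of a compact operator $T$. The ideal $\LL$, also denoted $\mathcal{M}_{1,\infty}$ in the literature, consists of those $T$ for which
$$
\gamma_n(T) := \frac{1}{\log(1+n)} \sum_{j=1}^n \mu_j(T)
$$
is a bounded sequence. J.~Dixmier constructed traces $\Tr_\omega$ on $\LL$ by applying suitable generalised limits $\omega$ to this sequence, \cite{Dix}. For $0 \leq T \in \LL$ the functional $A \mapsto \Tr_\omega(AT)$ on $B(H)$ is the integral of A.~Connes' noncommutative geometry, (\cite{CN}, \S IV.2). A.~Carey, J.~Phillips and F.~Sukochev expressed it as a generalised residue at $s=1$ of
$$
\zeta_{A,T}(s) := \Tr(AT^s),
$$
under strong invariance conditions on $\omega$, (\cite{CPS}, Thm 3.8). For $A=I$ the conditions were relaxed in (\cite{CRSS}, Thm 4.11).

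S.~Lord and F.~Sukochev, \cite{LS}, extended the relaxed formula to every $A \in B(H)$ and transferred it to generalised limits on $\ell^\infty$. From it they derived their characterisation of the noncommutative integral: if $\omega$ belongs to the class $\mathcal{L}(BL \cap DL)$ recalled below and $\Tr_\omega(T)>0$, then
\begin{equation} \label{eq:char}
\phi_\omega(A) := \frac{\Tr_\omega(AT)}{\Tr_\omega(T)} = L_\omega(\inprod{h_m}{Ah_m}),
\end{equation}
where $\{h_m\}_{m=1}^\infty$ is a complete orthonormal system of eigenvectors of $T$ and $L_\omega$ is a generalised limit.

Other proofs have appeared since. Sukochev and D.~Zanin shortened the proof of the residue formula, (\cite{SZ}, \S 4), and with A.~Usachev they shortened it again and weakened its hypotheses, (\cite{SUZ}, \S 3). Both arguments use the weak$^*$-Karamata theorem and a Lidskii-type formula for $A=I$. The passage to general $A$ in \cite{SZ}, as in \cite{CPS}, uses operator inequalities between $(A^{1/2}TA^{1/2})^s$ and $A^{1/2}T^sA^{1/2}$. Closest to this note is the work of N.~Kalton, Lord, D.~Potapov and Sukochev, who proved that any trace on any ideal containing $T$ takes the same value on $AT$ as on its diagonal in an eigenbasis of $T$, (\cite{KLPS}, Cor 4.6). That result contains (\ref{eq:char}) for all Dixmier traces. Its proof estimates the difference between eigenvalue sums of $\frac12(AT+TA)$ and diagonal sums, and removes the error using the description of commutator subspaces in \cite{DFWW}. For operators with $\mu_n(T)=O(1/n)$ the diagonal formula is treated in (\cite{LSZ}, \S 7.1) and applied in (\cite{HM}, \S 3).

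The purpose of this note is a simpler proof, and we claim no novelty for the statements. We observe that only one inequality has to be proved. If $Te_j = \mu_j(T) e_j$ with the $e_j$ orthonormal, Ky Fan's inequality for $T^{1/2}AT^{1/2}$ says that
\begin{equation} \label{eq:idea}
\Tr_\omega(AT) \geq \omega \bigg( \frac{1}{\log(1+n)} \sum_{j=1}^n \mu_j(T) \inprod{e_j}{Ae_j} \bigg), \qquad A \geq 0.
\end{equation}
The two sides are linear in $A$ and agree at $A=I$, so they agree everywhere. This is (\ref{eq:char}); the details are in Theorem \ref{thm:structure}. We know of no earlier use of this argument for (\ref{eq:char}).

The order of deduction in \cite{LS} can now be reversed. Once equality holds in (\ref{eq:idea}), the operator $A$ enters the residue formula only through scalar weights. A single scalar lemma then gives the continuous residue formula, the discrete one, and the Tauberian half of the measurability criterion. The ideas in this scalar part are known. Lemma \ref{lemma:cutoff} is a weighted form of a comparison in (\cite{CPS}, Lemma 2.3, Prop 2.4) and (\cite{SUZ}, \S 3). Lemma \ref{lemma:karamata} is Karamata's polynomial argument, \cite{Kar}, which was adapted to generalised limits in (\cite{CPS}, Thm 2.2). The use of Banach limits to pass from measurability to convergence is due to Lord, A.~Sedaev and Sukochev, \cite{LSS}. We prove all of these steps. The only fact about Dixmier traces that we quote is that they are traces.

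\section{Preliminaries}

We keep the notation of \cite{LS} and work, as its statements do, in $B(H)$. Inner products are linear in the second variable.

\subsection{Preliminaries on (Discrete) Dixmier Traces}

A \emph{generalised limit} on $\ell^\infty$ is a state that vanishes on $c_0$, or equivalently on finite sequences. Let $BL$ be the set of shift invariant generalised limits. Let $DL$ be the set of those invariant under every dilation $D_n : \{x_k\} \mapsto \{x_{\ceil{k/n}}\}$, $n \in \NN$. The larger set $DL_2$ consists of the generalised limits with $\omega(D_2\gamma(S)) = \omega(\gamma(S))$ for all $0 \leq S \in \LL$. For $\omega \in DL_2$ the functional
$$
\Tr_\omega(S) := \omega(\gamma(S)), \qquad 0 \leq S \in \LL,
$$
is additive, and its linear extension satisfies $\Tr_\omega(BS) = \Tr_\omega(SB)$ for $B \in B(H)$ and $S \in \LL$, \cite{Dix}, (\cite{CN}, pp.~304--305). This extension is the Dixmier trace.

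We also recall Ky Fan's inequality, \cite{Fan}. If $S \geq 0$ is compact and $e_1, \ldots, e_n$ are orthonormal, then
\begin{equation} \label{eq:fan}
\sum_{j=1}^n \inprod{e_j}{Se_j} \leq \sum_{j=1}^n \mu_j(S).
\end{equation}
Indeed, expanding in eigenvectors of $S$ writes the left side as $\sum_k c_k \mu_k(S)$ with $0 \leq c_k \leq 1$ and $\sum_k c_k \leq n$.

\subsection{Preliminaries on (Continuous) Dixmier Traces} \label{sec:cont}

A generalised limit on a half-line is a state on the bounded Borel functions that vanishes on functions tending to $0$ at infinity. It can be applied to any Borel function that is bounded near infinity. Among the generalised limits on $[0,\infty)$ that ignore null sets, $BL[0,\infty)$ denotes the translation invariant ones and $DL[0,\infty)$ the dilation invariant ones.

For $0 \leq S \in \LL$ put $\Gamma(S)(t) := \log(1+t)^{-1} \int_1^t \mu_{\floor{s}}(S)\,ds$. Let $DL_2[1,\infty)$ be the set of generalised limits $\upsilon$ on $[1,\infty)$ that ignore null sets and satisfy $\upsilon(\Gamma(S)(t/2)) = \upsilon(\Gamma(S))$ for all such $S$. The trace $\tr_\upsilon$ is the linear extension of $S \mapsto \upsilon(\Gamma(S))$.

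Define $p(x)(t) := x_{\floor{t}}$ for $x \in \ell^\infty$. Since $\Gamma(S)(t) - \gamma_{\floor{t}}(S) \to 0$ and $\gamma_{n+1}(S) - \gamma_n(S) \to 0$, we have
\begin{equation} \label{eq:transfer}
\upsilon \circ p \in DL_2 \quad \text{and} \quad \tr_\upsilon = \Tr_{\upsilon \circ p}, \qquad \upsilon \in DL_2[1,\infty).
\end{equation}
If $\phi \in BL[0,\infty)$, then $L(\phi)(g) := \phi(g(e^r))$ is dilation invariant, so it belongs to $DL_2[1,\infty)$.

Finally, let $E_k(f) := \int_{k-1}^k f(r)\,dr$ and $\xi \in BL$. Translating $f$ by $a>0$ changes $E_k(f)$ by $y_{k+1}-y_k$, where $y_k = \int_{k-1}^{k-1+a} f(r)\,dr$ is bounded. Thus $\xi \circ E \in BL[0,\infty)$. The map $\mathcal{L}$ of \cite{LS} is $\mathcal{L}(\xi) := L(\xi \circ E) \circ p$, and (\ref{eq:transfer}) gives
\begin{equation} \label{eq:calL}
\mathcal{L}(\xi) \in DL_2 \quad \text{and} \quad \Tr_{\mathcal{L}(\xi)} = \tr_{L(\xi \circ E)}, \qquad \xi \in BL.
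\end{equation}

\section{The Main Results}

Throughout, $0 \leq T \in \LL$, $\mu_j := \mu_j(T)$, and $\{e_j\}_{j=1}^\infty$ is any orthonormal sequence with $Te_j = \mu_j e_j$. We first state the results on residues. They are proved in Section \ref{sec:tech} from Theorem \ref{thm:structure}, whose proof does not use them.

\begin{thm} \label{thm:residue}
Let $A \in B(H)$. For $\phi \in BL[0,\infty) \cap DL[0,\infty)$ and $\xi \in BL \cap DL$,
$$
\tr_{L(\phi)}(AT) = \phi \Big( \frac1r \zeta_{A,T}\Big(1+\frac1r\Big) \Big), \qquad
\Tr_{\mathcal{L}(\xi)}(AT) = \xi \Big( \frac1k \zeta_{A,T}\Big(1+\frac1k\Big) \Big).
$$
\end{thm}

\begin{thm} \label{thm:meas}
For $0 \leq A \in B(H)$ and a scalar $C$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\Tr_\omega(AT) = C$ for all $\omega \in DL_2$;
\item[(b)] $\tr_\upsilon(AT) = C$ for all $\upsilon \in DL_2[1,\infty)$;
\item[(c)] $\log(1+n)^{-1} \sum_{j=1}^n \mu_j \inprod{e_j}{Ae_j} \to C$ as $n \to \infty$;
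\item[(d)] $(s-1)\zeta_{A,T}(s) \to C$ as $s \to 1^+$;
\item[(e)] $k^{-1}\zeta_{A,T}(1+k^{-1}) \to C$ as $k \to \infty$ through the integers.
\end{enumerate}
\end{thm}

Conditions (a) and (b) are the two meanings of `$AT$ is measurable' in (\cite{LS}, \S 3). For a projection $P$, every trace takes the same value on $PTP$ and $PT$, and $\Tr(PT^sP) = \zeta_{P,T}(s)$. So the case $A=P$ of these theorems, together with (\ref{eq:calL}), is (\cite{LS}, Thms 3.1, 3.4). Theorem \ref{thm:residue} and the next corollary give (\cite{LS}, Cors 3.3, 3.5).

\begin{cor} \label{cor:spec}
Let $A \in B(H)$, and suppose $PTP$ is measurable for each projection $P$ in the von Neumann algebra generated by $A$ and $A^*$. Then \textup{(a)--(e)} hold for $A$ with a common value $C$.
\end{cor}

\subsection{Structure of the noncommutative integral}

By (\ref{eq:calL}), the following contains the characterisation (\cite{LS}, Thm 3.7).

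\begin{thm} \label{thm:structure}
Let $\omega \in DL_2$. For every $A \in B(H)$,
\begin{equation} \label{eq:diag}
\Tr_\omega(AT) = \omega \bigg( \frac{1}{\log(1+n)} \sum_{j=1}^n \mu_j \inprod{e_j}{Ae_j} \bigg).
\end{equation}
Suppose $\Tr_\omega(T)>0$, and let $\{h_m\}_{m=1}^\infty$ be any complete orthonormal system of eigenvectors, $Th_m = \lambda_m h_m$. Then there is a generalised limit $L_\omega$, depending only on $\omega$ and the sequence $\{\lambda_m\}$, such that
$$
\phi_\omega(A) = L_\omega(\inprod{h_m}{Ah_m}), \qquad A \in B(H).
$$
\end{thm}

\begin{proof}
Let $\delta(A)$ be the left side of (\ref{eq:diag}) minus the right side. Then $\delta$ is linear, and $\delta(I)=0$ by the definition of $\Tr_\omega(T)$. For $A \geq 0$ the operators $A^{1/2}TA^{1/2}$ and $S := T^{1/2}AT^{1/2}$ have the form $XX^*$ and $X^*X$, so they have the same singular values. Hence
$$
\Tr_\omega(AT) = \Tr_\omega(A^{1/2}TA^{1/2}) = \omega(\gamma(S)).
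$$
As $\inprod{e_j}{Se_j} = \mu_j \inprod{e_j}{Ae_j}$, inequality (\ref{eq:fan}) gives $\delta(A) \geq 0$. If $0 \leq A \leq I$, the non-negative numbers $\delta(A)$ and $\delta(I-A)$ have sum $0$, so $\delta(A)=0$. Such operators span $B(H)$, which proves (\ref{eq:diag}).

If $\Tr_\omega(T)>0$, then $T$ has infinite rank. List the indices with $\lambda_m>0$ as $m_1, m_2, \ldots$ so that $\lambda_{m_j} = \mu_j$, breaking ties by index, and set
$$
L_\omega(x) := \frac{1}{\Tr_\omega(T)} \, \omega \bigg( \frac{1}{\log(1+n)} \sum_{j=1}^n \mu_j x_{m_j} \bigg), \qquad x \in \ell^\infty.
$$
This is a state that vanishes on finite sequences, hence a generalised limit. Now apply (\ref{eq:diag}) with $e_j = h_{m_j}$.
\end{proof}

Taking $A$ diagonal in the basis $\{h_m\}$ shows that $L_\omega$ is the same functional as in \cite{LS}. It is tied to the enumeration of the eigenvalues, but not to the choice of eigenvectors.

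\subsection{Conditions for normality of the noncommutative integral}

The criterion (\cite{LS}, Thm 3.13) now follows for all $\omega \in DL_2$, by the argument given there.

\begin{cor}
Let $\mathcal{M}$ be a weakly closed $^*$-subalgebra of $B(H)$ and $h \in H$. Suppose some complete orthonormal system $\{h_m\}$ of eigenvectors of $T$ satisfies $\|Ph_m\| \leq \|Ph\|$ for all $m$ and all projections $P \in \mathcal{M}$. Then $\Tr_\omega(\,\cdot\,T)$ is normal on $\mathcal{M}$ for every $\omega \in DL_2$.
\end{cor}

\begin{proof}
For $0 \leq A \in \mathcal{M}$ the spectral theorem gives $\inprod{h_m}{Ah_m} \leq \inprod{h}{Ah}$. Choosing the $e_j$ among the $h_m$ in (\ref{eq:diag}), we get $0 \leq \Tr_\omega(AT) \leq \Tr_\omega(T)\inprod{h}{Ah}$. Apply this to $A - A_\alpha$ for an increasing net $A_\alpha \uparrow A$.
\end{proof}

\section{Technical Results} \label{sec:tech}

From $j\mu_j \leq \mu_1 + \cdots + \mu_j = O(\log(1+j))$ we see that, for each $0<c<1$,
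\begin{equation} \label{eq:decay}
\mu_j \leq j^{-c} \quad \text{for all large } j.
\end{equation}
In particular $T^s$ is trace class for $s>1$. For $A \in B(H)$ put $w_j := \mu_j \inprod{e_j}{Ae_j}$ and
$$
G_A(r) := \frac1r \sum_{j \leq e^r} w_j, \qquad
F_A(r) := \frac1r \sum_{j=1}^\infty w_j \mu_j^{1/r} = \frac1r \zeta_{A,T}\Big(1+\frac1r\Big).
$$
The function $G_A$ is bounded on $[1,\infty)$. Since $\log(1+\floor{e^r}) \sim r$, condition (c) says that $G_A(r) \to C$, and (\ref{eq:transfer}) and (\ref{eq:diag}) give
\begin{equation} \label{eq:G}
\tr_{L(\phi)}(AT) = \phi(G_A), \qquad \phi \in BL[0,\infty).
\end{equation}
It remains to compare the scalar functions $F_A$ and $G_A$.

\subsection{Proof of Theorem \ref{thm:residue}}

By linearity we may assume $0 \leq A \leq I$, so that $0 \leq w_j \leq \mu_j$. Replace $w_j$ by $0$ for the finitely many $j$ with $\mu_j > 1$, and call the resulting functions $F$ and $G$. They differ from $F_A$ and $G_A$ by $O(1/r)$ at infinity, so no limit or generalised limit is affected. Set
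$$
\beta(t) := \sum_{j \,:\, \mu_j \geq e^{-t}} w_j, \qquad t \geq 0.
$$

\begin{lemma} \label{lemma:cutoff}
For $0<c<1$ and all large $r$,
\begin{equation} \label{eq:sandwich}
\frac{\beta(cr)}{r} \leq G(r) \leq \frac{\beta(r)+1}{r}.
\end{equation}
On $[1,\infty)$ the function $F$ is bounded and $F'(r) = O(1/r)$. If $G(r) \to C$, then $F(r) \to C$.
\end{lemma}

\begin{proof}
For large $r$, (\ref{eq:decay}) shows that $j > e^r$ implies $\mu_j < e^{-cr}$. This is the first inequality. The terms with $j \leq e^r$ and $\mu_j < e^{-r}$ add up to at most $1$, which is the second. The first inequality also gives $\beta(t) \leq K(1+t)$ for some $K$ and all $t \geq 0$.

For $0<\mu\leq 1$ we have $\mu^{1/r} = r^{-1}\int_{-\log \mu}^\infty e^{-t/r}\,dt$. Summing over $j$,
$$
F(r) = \frac{1}{r^2} \int_0^\infty e^{-t/r}\beta(t)\,dt = \int_0^\infty e^{-u} \, \frac{\beta(ru)}{r}\,du.
$$
Differentiating the middle expression gives
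$$
rF'(r) = \int_0^\infty (u-2)e^{-u} \, \frac{\beta(ru)}{r}\,du.
$$
Both $F(r)$ and $rF'(r)$ are bounded for $r \geq 1$, because then $\beta(ru)/r \leq K(1+u)$. If $G(r) \to C$, letting $c \to 1$ in (\ref{eq:sandwich}) shows that $\beta(t)/t \to C$. By dominated convergence, $F(r) \to C\int_0^\infty ue^{-u}\,du = C$.
\end{proof}

\begin{lemma} \label{lemma:karamata}
Let $\Phi$ be a generalised limit on $[0,\infty)$ with $\Phi(F(r/n)) = \Phi(F)$ for all $n \in \NN$. Then $\Phi(G) = \Phi(F)$.
\end{lemma}

\begin{proof}
Put $C := \Phi(F)$. On the bounded Borel functions on $[0,1]$ define a positive linear functional by
$$
\Lambda(f) := \Phi \bigg( \frac1r \sum_{j \,:\, \mu_j \leq 1} w_j \, \mu_j^{1/r} f(\mu_j^{1/r}) \bigg).
$$
This makes sense because the bracket is bounded by $F(r)\sup|f|$. By hypothesis, $\Lambda(x^{n-1}) = n^{-1}\Phi(F(r/n)) = C/n$. Thus $\Lambda(f) = C\int_0^1 f(x)\,dx$ for polynomials. A real Riemann integrable function lies between two polynomials whose integrals are as close as we please, so by positivity the formula holds for such functions too. Taking $f(x) = x^{-1}\chi_{[e^{-c},1]}(x)$, $c>0$, yields $\Phi(\beta(cr)/r) = cC$. Now (\ref{eq:sandwich}) gives $cC \leq \Phi(G) \leq C$ for every $0<c<1$.
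\end{proof}

If $\phi \in BL[0,\infty) \cap DL[0,\infty)$, the lemma applies to $\Phi = \phi$. Together with (\ref{eq:G}) it gives the first formula of Theorem \ref{thm:residue}.

Let $\xi \in BL \cap DL$ and take $\Phi = \xi \circ E$. For $r \in [k-1,k]$ the points $r/n$ and $\ceil{k/n}$ are at distance at most $2$. Since $F'(r) \to 0$, it follows that $E_k(F(r/n)) - F(\ceil{k/n}) \to 0$ as $k \to \infty$. Hence
$$
\Phi(F(r/n)) = \xi(F(\ceil{k/n})) = \xi(F(k)), \qquad n \in \NN.
$$
The lemma applies again, and (\ref{eq:calL}) and (\ref{eq:G}) give $\Tr_{\mathcal{L}(\xi)}(AT) = \Phi(G) = \xi(F(k))$. \qed

\subsection{Proof of Theorem \ref{thm:meas} and Corollary \ref{cor:spec}}

After scaling we may assume $0 \leq A \leq I$ and use $F$ and $G$ as above. Lemma \ref{lemma:cutoff} gives (c)$\Rightarrow$(d) and, since $F'(r) \to 0$, also (d)$\Leftrightarrow$(e). Formula (\ref{eq:diag}) gives (c)$\Rightarrow$(a), and (\ref{eq:transfer}) gives (a)$\Rightarrow$(b). It remains to derive (c) from (d) and from (b).

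Let $r_k \to \infty$ be any sequence along which $G(r_k)$ converges, say to $\ell$. As $G$ is bounded, (c) follows once we show $\ell = C$. Fix a generalised limit $\eta$ on $\ell^\infty$.

Assume (d). Then $F(r/n) \to C$ for each $n$, so Lemma \ref{lemma:karamata} applies to $\Phi(f) := \eta(f(r_k))$. It gives $\ell = C$.

Assume (b). We may suppose $r_k > 1$. Let $J_k^- := [r_k - \sqrt{r_k}, r_k]$, $J_k^+ := [r_k, r_k + \sqrt{r_k}]$, and
$$
\phi^\pm(f) := \eta \bigg( \frac{1}{\sqrt{r_k}} \int_{J_k^\pm} f(r)\,dr \bigg).
$$
The intervals move to infinity and their lengths are unbounded along every subsequence, so $\phi^\pm \in BL[0,\infty)$. Hence $\phi^\pm(G) = C$ by (\ref{eq:G}). Because $rG(r)$ is non-decreasing,
$$
G \leq \frac{r_k \, G(r_k)}{r_k - \sqrt{r_k}} \ \text{ on } J_k^-, \qquad
G \geq \frac{r_k \, G(r_k)}{r_k + \sqrt{r_k}} \ \text{ on } J_k^+.
$$
Therefore $C = \phi^-(G) \leq \ell \leq \phi^+(G) = C$. This proves Theorem \ref{thm:meas}.

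For the corollary, consider the linear space of those $B \in B(H)$ for which $F_B$ and $G_B$ tend to a common limit. It is norm closed, because $|F_B| \leq \|B\|F_I$ and $|G_B| \leq \|B\|G_I$, and $F_I$, $G_I$ are bounded on $[1,\infty)$. By Theorem \ref{thm:meas} it contains the projections of the von Neumann algebra generated by $A$ and $A^*$. By the spectral theorem it contains $A$. So (c), (d) and (e) hold for $A$, and (a) and (b) follow from (\ref{eq:diag}) and (\ref{eq:transfer}). \qed

\begin{rems}
Measurability is sometimes defined with $DL$ in place of $DL_2$ in (a). Theorem \ref{thm:meas} is unaffected. Indeed $DL \subset DL_2$, and the proof of (b)$\Rightarrow$(c) used only the traces $\tr_{L(\phi)}$ with $\phi \in BL[0,\infty)$. Each of these equals $\Tr_\omega$ for $\omega(x) := L(\phi)(x_{\ceil{t}})$, and $\omega \in DL$ because $\ceil{\ceil{t}/n} = \ceil{t/n}$.
\end{rems}

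\end{document}
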